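# Heteroclinic chaos of granules-beam coupled vibration at arbitrary damping: Criterion and threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A beam buried in granular material is modeled, in one mode, by a softening Duffing oscillator with a Caputo derivative of order $1<q<2$. Li et al. obtained a closed-form Melnikov criterion for this oscillator. That criterion is of first order, and it rests on a theorem for planar systems that does not cover infinite memory. Here a chaos criterion is proved for the fractional equation itself, with no small parameter. Two min-max numbers replace the extreme values of the Melnikov function. If they have opposite signs, every itinerary between the two saddles occurs. If they have the same sign, no heteroclinic motion exists. At weak damping this proves the criterion of Li et al., with a quadratic error that is uniform in frequency and order. At arbitrary damping, the least amplitude that produces heteroclinic chaos is characterized exactly. It stays below the static fold load however strong the viscous damping is, whereas the Melnikov threshold diverges and the memoryless oscillator has no such chaos. The gap to the fold load obeys a power law with exponent $2/(2-q)$, and its constant is determined.

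**Keywords:** Granules-beam coupled vibration; Fractional Duffing oscillator; Melnikov method; Maximum principle; Chaos threshold.

# 1 Introduction

A granular medium exerts on a vibrating structure a load that depends on the history of the motion. For a buried beam, this load was modeled in [2] by a softening spring and a fractional derivative. Li et al. [1] then observed chaos in experiments and applied the Melnikov method [3] to the model. Earlier Melnikov studies of fractional oscillators replaced the memory by equivalent stiffness and damping [4] or evaluated its contribution numerically [5]. In [1] it was evaluated in closed form.

Two questions remain. First, the passage from a zero of the Melnikov function to a horseshoe uses invariant manifolds of a planar map, while the state of a fractional oscillator is its entire past. It has therefore not been proved that the criterion implies chaos. Second, the criterion gives no information when damping is not small. Higher-order Melnikov theories [6, 7] are still perturbative, and they concern ordinary differential equations.

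Both questions are answered here by means of a maximum principle. A derivative of order $1<q<2$ is a Lévy operator, a fact used by Achleitner and Kuehn [8, 9] for traveling waves. Several other tools are also borrowed. Barriers and shooting were used for transition layers and chaos in local equations by Angenent, Mallet-Paret and Peletier [10] and by Ai and Hastings [11]. The sliding method is that of Berestycki and Nirenberg [12], and min-max formulas are known for front speeds [13]. The closest nonlocal result is due to Dipierro, Patrizi and Valdinoci [14], who constructed chaotic orbits for equations with symmetric kernels. Their method is variational and does not apply to a causal, dissipative memory. To my knowledge, the four theorems below are new.

Section 2 fixes the model and the meaning of chaos. Section 3 proves the criterion, and Section 4 derives the formula of [1] from it. Section 5 determines the least chaos threshold and its behavior under strong damping. Section 6 states the conclusions and their limits.

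# 2 Mathematical model

The single-mode equation of [1] is

$$\ddot U+2\varepsilon\mu\dot U+\varepsilon\beta D^qU+\omega_0^2U-\gamma U^3=\varepsilon\hat F\sin\hat\omega t .$$

Measure time in units of $1/\omega_0$, and put $U=\omega_0u/\sqrt\gamma$ and

$$a=2\varepsilon\mu/\omega_0,\qquad b=\varepsilon\beta\omega_0^{q-2},\qquad F=\varepsilon\hat F\sqrt\gamma/\omega_0^3,\qquad \omega=\hat\omega/\omega_0 .$$

The equation becomes

$$R[u]:=Lu+f(u)-F\sin\omega t=0,\qquad Lu=u''+au'+bD^qu,\qquad f(u)=u-u^3. \tag{1}$$

Throughout, $a,b,F\ge0$, $\omega>0$, $1<q<2$ and $T=2\pi/\omega$.

Let $\|\cdot\|$ be the supremum norm. Let $X$ be the space of $C^2$ functions on $\mathbb R$ with $\|u\|_X=\|u\|+\|u'\|+\|u''\|<\infty$. As in [1], the Caputo derivative has lower terminal $-\infty$. Integration by parts gives

$$D^qu(t)=c_q\int_0^\infty\frac{u'(t)-u'(t-s)}{s^q}\,ds=qc_q\int_0^\infty\frac{u(t-s)-u(t)+su'(t)}{s^{1+q}}\,ds, \tag{2}$$

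where $c_q=(q-1)/\Gamma(2-q)>0$. Splitting the first integral at any $\sigma>0$ yields

$$|D^qu(t)|\le2\sigma^{2-q}\|u''\|+2\sigma^{1-q}\|u'\|, \tag{3}$$

where the norms may be taken over $(-\infty,t]$. Also, $D^q[g(\cdot/\ell)]=\ell^{-q}(D^qg)(\cdot/\ell)$.

A *motion from rest* solves Eq. (1) for $t\ge0$ with lower terminal $0$, $u(0)=x$ and $u'(0)=0$. It is always continued by the constant $x$ to $t<0$, so that Eq. (2) applies. Its second derivative solves a Volterra equation with the locally integrable kernel $a+bt^{1-q}/\Gamma(2-q)$. The usual contraction argument gives local existence, uniqueness and continuous dependence on $x$.

In the present variables, the Melnikov criterion, Eq. (15) of [1], reads

$$F\Lambda(\omega)>d,\qquad \Lambda(\omega)=\frac{\sqrt2\,\pi\omega}{\sinh(\pi\omega/\sqrt2)},\qquad d=\frac{2\sqrt2}{3}a+d_qb, \tag{4}$$

where

$$d_q=2^{2-q/2}\pi^{-q-1}\sin(q\pi/2)\,\Gamma(q+2)\,\zeta(q+1).$$

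The form printed in [1] follows from the reflection formula for $\Gamma$.

Put $r=1/\sqrt3$. The function $f$ decreases on each of the regions $u\ge r$ and $u\le-r$, which contain the saddles $\pm1$. The static fold load is $h_*=f(r)=2/(3\sqrt3)$.

**Definition.** Eq. (1) has *heteroclinic chaos* if there are $N\in\mathbb N$ and $K>0$ with the following property. For any sets $I_+,I_-\subset\mathbb Z$ at distance at least $N$ from each other, there is a solution $u\in X$ with $\|u\|\le K$ and

$$\pm u\ge r\quad\text{on }[kT,(k+1)T]\quad\text{for all }k\in I_\pm. \tag{5}$$

Thus the beam can be placed on either side during any prescribed periods, provided that $N$ periods are allowed for each switch.

# 3 Global dynamics

## 3.1 Comparison analysis

Call $\psi\in X$ a *front* if $\psi\le-r$ near $-\infty$ and $\psi\ge r$ near $+\infty$. The residual $R[\psi]$ is the extra force needed to make the beam follow $\psi$. Define

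$$M^+=\sup_{\psi\ \mathrm{front}}\ \inf_tR[\psi](t),\qquad M^-=\inf_{\psi\ \mathrm{front}}\ \sup_tR[\psi](t). \tag{6}$$

The map $Su(t)=-u(t+T/2)$ satisfies $R[Su](t)=-R[u](t+T/2)$, so descending transitions need no separate treatment. Below, $\Theta$ is a fixed smooth nondecreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

**Lemma 1 (compactness).** A solution in $X$, or a motion from rest, that is bounded by $K$ has $|u'|+|u''|\le C(K)$. In particular, a motion from rest exists as long as it stays bounded. Any sequence of solutions bounded by $K$, either in $X$ or started from rest at times tending to $-\infty$, has a subsequence converging in $C^2_{\rm loc}$ to a solution in $X$.

*Proof.* On $(-\infty,t]$ one has $\|u'\|\le2\|u\|/\rho+\rho\|u''\|/2$ for every $\rho>0$. Insert this and Eq. (3) in Eq. (1), and choose first $\sigma$ and then $\rho$ small. This bounds $u''$ and $u'$. A subsequence then converges in $C^1_{\rm loc}$. The memory terms converge locally uniformly by dominated convergence in Eq. (2), and Eq. (1) gives convergence of the second derivatives. ∎

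**Lemma 2 (maximum principle).**

(a) Let $w'$ be bounded and Lipschitz, and let $w$ be $C^2$ near $t$. If $w\le w(t)$ on $(-\infty,t]$ and $w'(t)=0$, then $w''(t)\le0$ and $Lw(t)\le0$.

(b) For $w\in X$ there are points $t_n$ with $w(t_n)\to\sup w$ and $\limsup Lw(t_n)\le0$.

*Proof.* Part (a) follows from Taylor's formula and the second integral in Eq. (2). For (b), apply (a) at a maximum point of $w-\sqrt{1+t^2}/n$. The function $L\sqrt{1+t^2}$ is bounded by Eq. (3). ∎

**Lemma 3 (sliding).** Let $\psi_\theta$, $\theta\in\mathbb R$, be fronts that depend continuously on $\theta$ in the supremum norm. Suppose that, for some $\ell$, $\psi_\theta\le-r$ on $(-\infty,\theta-\ell]$ and $\psi_\theta\ge r$ on $[\theta+\ell,\infty)$. If $R[\psi_\theta]\ge m$ for all $\theta$, then $M^-\ge m$. If $R[\psi_\theta]\le m$ for all $\theta$, then $M^+\le m$.

*Proof.* For the first claim, suppose that a front $\psi$ has $\sup R[\psi]<m$. Put $g(\theta)=\sup(\psi_\theta-\psi)$. For each $\theta$, Lemma 2(b) gives points $t_n$ with

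$$(\psi_\theta-\psi)(t_n)\to g(\theta),\qquad \liminf\,[f(\psi_\theta)-f(\psi)](t_n)>0. \tag{7}$$

Hence $g$ never vanishes. It is continuous, and positive for very negative $\theta$, so it is positive everywhere.

For large $\theta$, every $t$ satisfies $\psi_\theta(t)\le-r$ or $\psi(t)\ge r$. Since $\psi_\theta(t_n)>\psi(t_n)$ for large $n$, these two values lie in one interval on which $f$ decreases. This contradicts Eq. (7). For the second claim, use $\sup(\psi-\psi_\theta)$ and exchange the two ends of the $\theta$-axis. ∎

**Lemma 4 (gluing).** Let $\chi(t)=\chi_0((t-t_0)/\ell)$, where $\chi_0\in X$ takes values in $[0,1]$. For $u,v\in X$ put $w=(1-\chi)u+\chi v$. The terms $o(1)$ below tend to zero as $\ell\to\infty$, uniformly in $t$, $t_0$ and translations of $u$ and $v$.

(a) If $u,v\ge0$ wherever $0<\chi<1$, then $R[w]\ge(1-\chi)R[u]+\chi R[v]-o(1)$.

(b) If $v\equiv-K$ with $K>\|u\|$, and $u\le-r$ wherever $\chi>0$, then

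$$R[w]\ge R[u]-\|Lu\|^{3/2}(K-\|u\|)^{-3/2}-o(1).$$

*Proof.* For $g\in X$, Eq. (2) gives

$$D^q(\chi g)-\chi D^qg=c_q\int_0^\infty\frac{(\chi'g)(t)-(\chi'g)(t-s)+[\chi(t)-\chi(t-s)]g'(t-s)}{s^q}\,ds .$$

For $\ell\ge1$ the numerator is at most $C\|g\|_X\min(s/\ell,1)$ in modulus, so the integral is $O(\ell^{1-q})$. The local terms of $L$ contribute $O(1/\ell)$. Hence $Lw=(1-\chi)Lu+\chi Lv+o(1)$. Part (a) follows because $f$ is concave on $[0,\infty)$.

In (b), $w=u-z$ with $z=\chi(K+u)\ge0$. Where $u\le-r$,

$$f(u-z)-f(u)=(3u^2-1)z-3uz^2+z^3\ge z^3 .$$

Thus $R[w]\ge R[u]-\chi\|Lu\|+\chi^3(K-\|u\|)^3-o(1)$. The sum of the two middle terms is negative only when $\chi^2<\|Lu\|(K-\|u\|)^{-3}$, which gives the bound. ∎

## 3.2 Chaos criterion without perturbation

**Theorem 1.** The following statements hold for all values of the parameters.

(i) If $M^-<0<M^+$, then Eq. (1) has heteroclinic chaos. Moreover, when $I_\pm\subset[N,\infty)$, the itinerary (5) is also realized by a bounded motion from rest.

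(ii) If $M^->0$ or $M^+<0$, then no solution in $X$ stays in one of the regions $\pm u\ge r$ near $-\infty$ and in the other near $+\infty$. In particular, there is no heteroclinic chaos.

*Proof.* In (ii), such a solution or its image under $S$ would be a front with zero residual. This would give $M^-\le0\le M^+$. Part (i) is proved in three steps.

*Step 1: barriers.* Choose fronts $\psi_1,\psi_2$ with $\inf R[\psi_1]>0>\sup R[\psi_2]$. Then $S\psi_2$ is a descending transition with $\inf R[S\psi_2]>0$. Translate $\psi_1$ to the left and $S\psi_2$ to the right by many periods, so that both are at least $r$ on a long interval containing $[0,2T]$. Join them on this interval by Lemma 4(a). Then apply Lemma 4(b) at both ends, taking first $K$ and then $\ell$ large. The result is $B\in X$ with

$$\inf R[B]>0,\qquad -K\le B<K,\qquad B\ge r\ \text{ on }[0,2T],\qquad B=-K\ \text{ for large }|t|.$$

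We may also require $f(-K)>F$, so that $R[-K]>0>R[K]$.

The function $B^*=SB$ has negative residual, satisfies $-K<B^*\le K$, and is at most $-r$ on $[0,T]$. Choose $N$ such that $B=-K$ and $B^*=K$ for $|t|\ge NT/2$. Given $I_\pm$, let

- $\underline u$ be the maximum of $-K$ and the functions $B(\cdot-kT)$, $k\in I_+$;
- $\overline u$ be the minimum of $K$ and the functions $B^*(\cdot-jT)$, $j\in I_-$.

Both are locally finite extrema, hence continuous. If $|k-j|\ge N$, then at each $t$ either $B(t-kT)=-K$ or $B^*(t-jT)=K$. Hence $\underline u<\overline u$. Every function lying between these barriers satisfies Eq. (5).

*Step 2: shooting.* Suppose $I_\pm\subset[N,\infty)$. Then $\underline u=-K$ and $\overline u=K$ for $t\le NT/2$. Let $u_x$ be the motion from rest with $x\in(-K,K)$. Let $J_-$ be the set of $x$ for which $u_x$ meets a barrier and meets $\underline u$ first. Define $J_+$ in the same way with $\overline u$.

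Take $x\in J_-$, with first contact at $t_1>0$. Let $v$ be one of the functions defining $\underline u$ that satisfies $v(t_1)=u_x(t_1)$. Then $w=v-u_x$ is negative on $(-\infty,t_1)$ and vanishes at $t_1$. Moreover,

$$Lw(t_1)=R[v](t_1)>0 .$$

By Lemma 2(a), $w'(t_1)\ne0$. So $u_x$ passes strictly below $\underline u$ while it is still strictly below $\overline u$. Continuous dependence shows that $J_-$ is open. Likewise $J_+$ is open.

For $x=K$ one has $u''(0)=-f(K)>0$, so the motion immediately rises above $K$. Hence $J_+$ contains all $x<K$ close to $K$. Similarly, $J_-$ is nonempty. An interval is not the union of two disjoint nonempty open sets. Therefore some $u_x$ stays between the barriers for all $t\ge0$.

*Step 3: infinite past.* For general $I_\pm$, apply Step 2 with initial time $-nT$ and the sets $I_\pm\cap[N-n,\infty)$. By Lemma 1, a subsequence of these motions converges to a solution in $X$, which satisfies Eq. (5). ∎

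Heteroclinic chaos has the expected dynamical consequences.

First, there is exactly one solution $p_+\in X$ with $p_+\ge r$. Existence is the case $I_+=\mathbb Z$. Uniqueness follows from Lemma 2(b), applied to the difference of two such solutions, because $f$ decreases strictly on $[r,\infty)$. Hence $p_+$ and $p_-=Sp_+$ are $T$-periodic; they are the saddle orbits. By Lemma 1, a solution that stays in $\pm u\ge r$ along a half-line converges to $p_\pm$ there. Thus Eq. (5) includes heteroclinic motions in both directions.

Second, consider the solutions bounded by $K$ that satisfy $|u|\ge r$ on every interval $[nNT,nNT+T]$. They form a compact set in the topology of local uniform convergence. The signs on these intervals define a semiconjugacy from translation by $NT$ onto the full shift on two symbols. The period map therefore has topological entropy at least $(\ln2)/N$.

# 4 Analytical validation of the Melnikov criterion

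The numbers $M^\pm$ reduce at weak damping to the extreme values of the Melnikov function, up to normalization.

**Theorem 2.** There are absolute constants $\epsilon_0,C>0$ such that, if $\epsilon=a+b+F\le\epsilon_0$, then

$$\Big|M^\pm-\tfrac12\big(d\pm F\Lambda(\omega)\big)\Big|\le C\epsilon^2\qquad\text{for all }\omega>0,\ 1<q<2. \tag{8}$$

Consequently, there is heteroclinic chaos if $F\Lambda-d>2C\epsilon^2$, and no heteroclinic motion if $d-F\Lambda>2C\epsilon^2$.

*Proof.* The approximate fronts are built as in the function-space approach of Chow, Hale and Mallet-Paret [15]. Let $\phi=\tanh(t/\sqrt2)$, so that $\phi''+f(\phi)=0$. Put

$$g_\theta=a\phi'+bD^q\phi-F\sin\omega(t+\theta),\qquad m(\theta)=\frac12\int_{\mathbb R}\phi'g_\theta\,dt .$$

The Fourier transform of $\phi'$ is $\Lambda$. By Eq. (2), $D^q\phi$ is obtained from $\phi'$ by the multiplier $(i\xi)^{q-1}$. Parseval's identity recovers the integral evaluated in [1]:

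$$\int_{\mathbb R}\phi'D^q\phi\,dt=\frac{\sin(q\pi/2)}{\pi}\int_0^\infty\xi^{q-1}\Lambda(\xi)^2\,d\xi=d_q .$$

Here $\int_0^\infty x^{q+1}\sinh^{-2}x\,dx=2^{-q}\Gamma(q+2)\zeta(q+1)$ was used. Thus $m(\theta)=\frac12(d-F\Lambda\sin\omega\theta)$.

Define

$$w_\theta(t)=\phi'(t)\int_0^t\phi'(s)^{-2}\int_{-\infty}^s\phi'(\tau)\,[m(\theta)-g_\theta(\tau)]\,d\tau\,ds .$$

Then $w_\theta''+f'(\phi)w_\theta=m(\theta)-g_\theta$. By Eq. (3), $\|g_\theta\|=O(\epsilon)$ with an absolute constant. The inner integral vanishes when extended over $\mathbb R$, so it is $O(\epsilon\phi'(s))$ for both signs of $s$. Since $\phi'$ is comparable to $e^{-\sqrt2|t|}$ and $|\phi''|\le\sqrt2\,\phi'$, it follows that $\|w_\theta\|_X=O(\epsilon)$. The same estimate shows that $w_\theta$ depends continuously on $\theta$.

For small $\epsilon$, the functions $\psi_\theta(t)=(\phi+w_\theta)(t-\theta)$ form a family as in Lemma 3. Their residuals are

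$$R[\psi_\theta](t+\theta)=m(\theta)+aw_\theta'+bD^qw_\theta-3\phi w_\theta^2-w_\theta^3=m(\theta)+O(\epsilon^2).$$

Eq. (6) gives $M^+\ge\max m-C\epsilon^2$ and $M^-\le\min m+C\epsilon^2$. Lemma 3 gives $M^+\le\max m+C\epsilon^2$ and $M^-\ge\min m-C\epsilon^2$. This proves Eq. (8), and Theorem 1 gives the consequences. ∎

At a fixed frequency, the onset of heteroclinic chaos therefore lies within $O((a+b)^2)$ of the amplitude $F_M=d/\Lambda$ predicted in [1].

# 5 Chaos threshold at finite damping

## 5.1 Least threshold over all frequencies

Write $R_0[\psi]=L\psi+f(\psi)$, and let $M_0^\pm$ be the values of $M^\pm$ at $F=0$. Define

$$h_c(a,b,q)=M_0^-=\inf_{\psi\ \mathrm{front}}\ \sup_tR_0[\psi](t).$$

Lemma 3, applied to the translates of any front $\psi$, gives the two-sided test

$$\inf_tR_0[\psi]\le h_c\le\sup_tR_0[\psi]. \tag{9}$$

Two further facts are proved in Appendix A.

**Lemma 5.** $M_0^+\ge0$. Hence $h_c\ge0$ by Eq. (9).

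**Lemma 6.** Let $Y\in X$ be nonincreasing, with $Y(-\infty)=A$ and $Y(+\infty)=0$. If $Y'=O(t^{-2})$ and $Y''=O(t^{-3})$ as $t\to+\infty$, then $t^qD^qY(t)\to c_qA$.

**Theorem 3.** Let $a\ge0$ be arbitrary.

(i) If $F<h_c$, there is no heteroclinic motion at any frequency.

(ii) If $h_c<F<h_*$, there is heteroclinic chaos for all sufficiently small $\omega$.

(iii) If $b>0$, then $h_c<h_*$.

Hence, for $b>0$, $h_c$ is exactly the infimum of the amplitudes that produce heteroclinic chaos at some frequency.

*Proof.* (i) Since $R\ge R_0-F$, one has $M^-\ge h_c-F>0$. Apply Theorem 1(ii).

(ii) Choose $\delta>0$ with $h_c+4\delta<F<h_*-4\delta$. By Lemma 5 and the definition of $h_c$, there are fronts $\psi_1,\psi_2$ with

$$R_0[\psi_1]\ge-F+4\delta,\qquad R_0[-\psi_2]\ge-F+4\delta .$$

Let $\psi$ be either $\psi_1$ or $-\psi_2$. By Lemma 4 with $F=0$, join its positive end to the constant $r$ and its negative end to a constant $-K$ with $f(-K)\ge h_*$. This can be done so that $R_0[\psi]\ge-F+2\delta$ everywhere.

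Now $\psi'$ has compact support, so $L\psi\to0$ at both ends. Hence $R_0[\psi]\ge F+\delta$ outside a bounded interval that does not depend on $\omega$. For small $\omega$, $F\cos\omega t\ge F-\delta$ on that interval. It follows that $R_0[\psi]+F\cos\omega t\ge\delta$ on $\mathbb R$, that is,

$$R[\psi(\cdot+T/4)]\ge\delta .$$

The choice $\psi_1$ gives $M^+>0$. The choice $-\psi_2$, followed by $S$, gives $M^-<0$. Apply Theorem 1(i).

(iii) Put $y=r-\psi$. Then

$$h_*-R_0[\psi]=\mathcal N[y]:=Ly+G(y),\qquad G(y)=y^2(\sqrt3-y). \tag{10}$$

The function $\psi$ is a front when $y\ge2r$ near $-\infty$ and $y\le0$ near $+\infty$. It suffices to find such a $y$ with $\inf\mathcal N[y]>0$.

Let $Y_0$ be smooth and nonincreasing, equal to $2r$ for $t\le0$ and to $1/t$ for $t\ge2$. Then $G(Y_0)\ge rY_0^2$ and $|Y_0'|+|Y_0''|\le CY_0^2$. By Lemma 6, $D^qY_0$ is positive for large $t$, so $D^qY_0\ge-CY_0^2$. Thus, for a sufficiently large fixed $\lambda$, the function $Y=Y_0(\cdot/\lambda)$ satisfies $\mathcal N[Y]\ge rY^2/2$. Since $q<2$, Lemma 6 also gives

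$$LY=(2rbc_q+o(1))\,t^{-q}\qquad(t\to+\infty).$$

Set $y=Y-(\lambda/\ell)\Theta(t/\ell)$ with $\ell$ large.

- For $t\le\ell$, causality gives $\mathcal N[y]=\mathcal N[Y]\ge rY(\ell)^2/2$.
- For $\ell\le t\le2\ell$, $G(y)\ge0$. Hence $\mathcal N[y]\ge c\ell^{-q}-O(\ell^{-2})$ with some $c>0$.
- For $t\ge2\ell$, one has $y\le-\lambda/(2\ell)$ and $LY\ge0$, and the step contributes only through $D^q$. Hence $\mathcal N[y]\ge\sqrt3\lambda^2/(4\ell^2)-O(\ell^{-1-q})$.

All three bounds are positive for large $\ell$. ∎

Theorem 3 supports, at every damping, one part of the trend reported in [1]: the lowest threshold is approached as the frequency tends to zero.

Eq. (9) also gives explicit bounds. For $a<\sqrt{3/2}$, put $x=\sqrt2a/3$ and $\rho=(1-3x^2/4)^{1/2}$. The classical kink $\psi=-x/2+\rho\,\phi(\rho t)$ is a front with $\psi''+a\psi'+f(\psi)=f(x)$. Moreover,

$$\|D^q\psi\|\le\|D^q\phi\|\le\frac1\pi\int_0^\infty\xi^{q-1}\Lambda(\xi)\,d\xi .$$

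The last expression is convex in $q$. It equals $1/\sqrt2$ at $q=1$ and $14\zeta(3)/\pi^3<1/\sqrt2$ at $q=2$. Therefore

$$\Big|h_c-\frac{\sqrt2\,a}{3}\Big(1-\frac{2a^2}{9}\Big)\Big|\le\frac b{\sqrt2}\qquad\big(a<\sqrt{3/2},\ b\ge0\big). \tag{11}$$

## 5.2 Memory-induced chaos under strong damping

Since $\Lambda<2$, the Melnikov threshold exceeds $\sqrt2a/3$ whenever $a>0$. For $a\ge\sqrt{2/3}$ and $b>0$, all the chaotic amplitudes in Theorem 3(ii) lie below it. So Eq. (4) is not a necessary condition for chaos at finite damping.

The memory is essential under strong damping. Suppose that $b=0$ and $a\ge2$. The difference $w$ of two solutions satisfies $w''+aw'+c(t)w=0$ with $c\le1$. Then $v=e^{at/2}w$ satisfies $v''=(a^2/4-c)v$ with a nonnegative coefficient. Two distinct solutions therefore meet at most once. Solutions with opposite alternating itineraries would meet repeatedly, so heteroclinic chaos is impossible for every $F$ and $\omega$. By Theorem 3, any $b>0$ restores it.

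The mechanism is the algebraic tail in Lemma 6. Long after a crossing, the medium still pushes the beam forward with a force of order $t^{-q}$. Near the fold load, this force can carry the beam to the opposite saddle. A related effect of heavy tails is known to accelerate fronts in degenerate reaction-diffusion equations [16]. Here the effect can be quantified exactly. Let

$$E_q=\sup\Big\{\int_0^\infty\big(\tau^{-q}z^2-z'^2\big)\,d\tau:\ z\in H_0^1(0,\infty),\ \int_0^\infty z^2\,d\tau=1\Big\}.$$

Thus $-E_q<0$ is the lowest Dirichlet eigenvalue of $-d^2/d\tau^2-\tau^{-q}$ on the half-line.

**Theorem 4.** Fix $q\in(1,2)$. Let $a\to\infty$ with $b>0$ and $ba^{-q}\to0$; for example, let $b$ be fixed. Then

$$h_c=\frac2{3\sqrt3}-\big(1+o(1)\big)\frac{E_q}{\sqrt3}\left(\frac{3(q-1)}{\Gamma(2-q)}\,\frac b{a^q}\right)^{2/(2-q)}. \tag{12}$$

The proof is given in Appendix B.

# 6 Conclusions and remarks

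The results can be summarized as follows.

(1) The condition $M^-<0<M^+$ implies chaos in the fractional oscillator with its full memory, and also for motions started from rest. The condition $M^-\le0\le M^+$ is necessary for any heteroclinic motion. Neither statement needs a small parameter.

(2) The closed-form criterion of [1] is the first-order term of this criterion. Its error is quadratic, uniformly in frequency and fractional order.

(3) For $b>0$, the least threshold over all frequencies is $h_c$. It remains below the static fold load at every viscous damping and approaches that load according to Eq. (12).

The theorems concern the single-mode equation, not the full beam equation. The borderline cases $M^\pm=0$ are not decided, and the constants in Theorem 2 have not been evaluated. As with any horseshoe criterion, the chaotic set need not attract. The period-doubling attractor observed in [1], and chaos confined to the potential well, are therefore neither established nor excluded here.

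## Appendix A

*Proof of Lemma 5.* Take $x\in(-1,-r)$ close to $-1$, and put $\delta=-f(x)>0$. Let $u$ be the unforced motion from rest at $x$. Since $u''(0)=\delta$, the velocity $v=u'$ is positive on a maximal interval $(0,t_1)$, where $t_1\le\infty$.

The inequality $v(t)[v(t)-v(t-s)]\ge\frac12[v(t)^2-v(t-s)^2]$, which underlies Alikhanov's estimate [17], gives

$$\int_0^tu'D^qu\,d\tau\ge\frac{c_q}2\int_0^\infty s^{-q}\int_{t-s}^tv^2\,d\tau\,ds\ge0 .$$

Hence the potential $V(u)=u^2/2-u^4/4$ satisfies $V(u)\le V(x)<V(1)$. So $u$ increases on $(0,t_1)$ to a limit $x_1\in(x,1)$.

If $t_1<\infty$, Lemma 2(a) gives $f(x_1)=-Lu(t_1)\ge0$. If $t_1=\infty$, Lemma 1 applied to $u(\cdot+n)$ gives $f(x_1)=0$. In both cases $x_1\ge0$.

When $t_1<\infty$, redefine $u=x_1$ for $t>t_1$. For these $t$,

$$D^qu(t)=-c_q\int_0^{t_1}u'(s)(t-s)^{-q}\,ds$$

is nondecreasing in $t$. Therefore

$$R_0[u](t)\ge bD^qu(t_1)+f(x_1)=-u''(t_1^-)\ge0 .$$

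In both cases, $R_0[u]\ge-\delta$ except at the points $0$ and $t_1$.

Mollify $u$ and add a small positive constant. Since $L$ commutes with convolution, this gives a function in $X$ with $R_0\ge-2\delta$ that is at most $-r$ near $-\infty$ and positive near $+\infty$. Join it to the constant $1$ by Lemma 4(a). The result is a front with $R_0\ge-3\delta$. Finally let $x\to-1$. ∎

*Proof of Lemma 6.* Use the first integral in Eq. (2). The range $s<t/2$ contributes $O(t^{-1-q})$, and so does the term $Y'(t)$ on $s>t/2$. The remainder, multiplied by $t^q$, is

$$-c_q\int_{-\infty}^{t/2}Y'(x)(1-x/t)^{-q}\,dx .$$

The weight is at most $2^q$, so dominated convergence gives the limit $c_qA$. ∎

## Appendix B

*Proof of Theorem 4.* Measure time in units of $a$. The operator in Eq. (10) becomes

$$\mathcal N[y]=a^{-2}y''+y'+\nu D^qy+G(y),\qquad \nu=ba^{-q}.$$

By Eq. (9), every $y\in X$ for which $r-y$ is a front satisfies

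$$\inf\mathcal N[y]\le h_*-h_c\le\sup\mathcal N[y]. \tag{B1}$$

Define $\ell$ by $3c_q\nu\ell^{2-q}=1$, so that $\ell\to\infty$. Write $E=E_q$. The claim is that $\sqrt3\,\ell^2(h_*-h_c)\to E$.

Fix $k$ with $0<|k-1|<1/4$. Put $\kappa=|k-1|$ and $\varsigma=\operatorname{sign}(k-1)$. The case $k>1$ will give the lower bound, and $k<1$ the upper bound.

*Inner profile.* Put $A=\sqrt3(2-k)>2r$, and let $Y$ solve

$$Y'=-\frac{\sqrt3}kY^2\Big(1-\frac YA\Big),\qquad Y(0)=A/2 .$$

It decreases from $A$ to $0$. As $t\to+\infty$, $tY\to k/\sqrt3$ and $t^2Y'\to-k/\sqrt3$. Also $|Y''|\le CY^3$ on $\mathbb R$.

The quotient $(Y'+G(Y))/Y^2$ is affine in $Y$. Its values at $Y=0$ and $Y=A$ are $\sqrt3(k-1)/k$ and $\sqrt3(k-1)$. Hence

$$\varsigma\,(Y'+G(Y))\ge\kappa Y^2. \tag{B2}$$

*Outer profile.* By Hardy's inequality, $\tau^{-q}$ is a form-compact perturbation of $-d^2/d\tau^2$. Dilating a test function shows that $E>0$. So the supremum defining $E$ is attained by an eigenfunction $z>0$ with $z''=(E-\tau^{-q})z$ and $z(0)=0$. The function $P=z'/z$ satisfies

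$$P'+P^2+\tau^{-q}=E .$$

Since $z$ is the decaying solution and the potential tends to zero, $P\to-\sqrt E$ at infinity. Near zero, with $z'(0)=1$,

$$z=\tau+\int_0^\tau(\tau-s)(E-s^{-q})z(s)\,ds .$$

Hence $Q=P-1/\tau$ is $O(\tau^{1-q})$ there. The equation for $P$ then gives $Q'=O(\tau^{-q})$. In particular, $\frac34P^2-2\tau^{-q}\ge-C_0$ on $(0,\infty)$, where $C_0>0$ depends only on $q$.

For small $\sigma>0$, put $g(\tau)=k\Theta(\tau/\sigma)Q(\tau)$, extended by zero to $\tau\le0$. Then $g\in X$. For $\tau\ge\sigma$ define

$$p=k/\tau+g,\qquad J=p'+p^2+(2-k)\tau^{-q}.$$

For $\tau\ge2\sigma$, $p=kP$ and

$$J=kE+(k-1)(kP^2-2\tau^{-q}).$$

On $[\sigma,2\sigma]$, $J=k(k-1)\tau^{-2}+O(\sigma^{-q})$, and the first term dominates when $\sigma$ is small. For such $\sigma$,

$$\varsigma\,(J-E)\ge-C_0\kappa\qquad(\tau\ge\sigma). \tag{B3}$$

*Composite profile.* Set

$$y(t)=Y(t)+\frac{g(t/\ell)}{\sqrt3\,\ell}.$$

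Its limits are $A>2r$ at $-\infty$ and $-k\sqrt E/(\sqrt3\ell)<0$ at $+\infty$. So $r-y$ is a front.

For $t\le\sigma\ell$, $y$ agrees with $Y$ on the whole past. Lemma 6 and Eq. (3) give $|D^qY|\le C(1+t_+)^{-q}$, while $Y\ge c/(1+t_+)$. Here $t_+=\max(t,0)$, and the positive constants depend only on $k$ and $q$. Thus

$$a^{-2}|Y''|+\nu|D^qY|\le C\big(a^{-2}+\nu(1+\sigma\ell)^{2-q}\big)Y^2\le C'\big(\sigma^{2-q}+o(1)\big)Y^2 .$$

If $\sigma$ is small, Eq. (B2) therefore gives, in the limit considered,

$$\varsigma\,\mathcal N[y]\ge\frac\kappa2Y(\sigma\ell)^2=(1+o(1))\frac{\kappa k^2}{6\sigma^2\ell^2}.$$

Now fix $\sigma$ so small that this estimate and Eq. (B3) hold and $\kappa k^2/(6\sigma^2)>E$. Then $\varsigma(\sqrt3\ell^2\mathcal N[y]-E)\ge0$ for $t\le\sigma\ell$.

For $t\ge\sigma\ell$, put $\tau=t/\ell$. Uniformly for $\tau\ge\sigma$,

$$\sqrt3\ell y\to p,\qquad \sqrt3\ell^2y'\to p',\qquad \sqrt3\ell^2G(y)\to p^2,\qquad \ell^2y''\to0 .$$

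By Lemma 6 and the choice of $\ell$, $\sqrt3\ell^2\nu D^qY\to(2-k)\tau^{-q}$, again uniformly. The contribution of $g$ to $\ell^2\nu D^qy$ is $O(\nu\ell^{1-q})$, which tends to zero. Hence $\sqrt3\ell^2\mathcal N[y]=J+o(1)$ in this range.

Together with Eq. (B3), the two ranges give

$$\varsigma\,\big(\sqrt3\ell^2\mathcal N[y]-E\big)\ge-C_0\kappa-o(1)\qquad\text{on }\mathbb R .$$

Apply Eq. (B1) with $k=1+\kappa$ and with $k=1-\kappa$. All limit points of $\sqrt3\ell^2(h_*-h_c)$ lie within $C_0\kappa$ of $E$. Letting $\kappa\to0$ proves Eq. (12). ∎
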